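\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Cn}{\mathbb C}
\newcommand{\Zn}{\mathbb Z}

\begin{document}
\title[The ADE classification of unitarizable representations]
{A short proof of the ADE classification of unitarizable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Posets, quivers, stability, unitarization, Euler form}

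\begin{abstract}
We give a short proof of the ADE classification of unitarizable representations
due to Weist and Yusenko. A single formula in the Euler form produces a
unitarizing weight for every strict Schurian representation on whose dimension
vector the Tits form is non-negative. The structure theory of tame quivers is not
used. We also correct the statement for a class of non-primitive posets. Finally,
the same elementary inequalities yield the unitarization of general glued
representations of bound quivers, and large families of fixed weight for wild
posets.
\end{abstract}

\maketitle

\section*{Introduction}
Since the work of Gabriel, Kleiner and Nazarova, quivers and posets have been
divided into those of finite, tame and wild type. Weist and Yusenko \cite{WY}
found the same trichotomy in a question about Hilbert spaces. A representation of
a finite poset $\N$ is a finite-dimensional complex space $X_0$ with subspaces
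$X_q$, $q\in\N$, such that $X_q\subseteq X_{q'}$ for $q\prec q'$. It \emph{can be
unitarized} with the weight $\chi=(\chi_0;(\chi_q)_{q\in\N})$ if, for some inner
product on $X_0$, the orthogonal projections $P_q$ onto the $X_q$ satisfy
\[
\sum_{q\in\N}\chi_qP_q=\chi_0\mathbb I.
\]
It is \emph{unitarizable} if this holds for a \emph{positive} weight, by which we
mean that $\chi_q>0$ for all $q\in\N$. (Then $\chi_0>0$ too, unless all these
subspaces vanish.)

Suppose that the Hasse quiver $Q(\N)$ is unbound. The ADE classification
\cite[Section 3.3]{WY} says that all indecomposable representations are
unitarizable exactly in the Dynkin case, and all Schurian ones exactly in the
Dynkin and extended Dynkin cases. In the remaining cases there are arbitrarily
large families of unitarizable and of non-unitarizable Schurian representations.

The delicate case is the extended Dynkin one, since it concerns every Schurian
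representation and not just the general one. In \cite{WY} it is deduced from a
stability theorem of Hille and de la Pe\~na \cite[Proposition 5.2]{HP}. Chindris
and Kline \cite{CK} later strengthened that theorem, using exceptional sequences
and the structure of the tubes. Quadruples of subspaces were treated by
Samoilenko and Yakymenko \cite{SY}, and posets of finite type in \cite{GY,FI} by
means of lists of indecomposables. The other parts of the proof in \cite{WY} use
Schofield's theorem on Schur roots, canonical decompositions and reflection
functors.

The new step of this paper is Theorem \ref{key}: a Schurian representation of
dimension $\alpha$ is unitarizable whenever $\Sc\alpha\alpha\geq0$, whatever the
type of the quiver. We write down a linear form whose value on each
subrepresentation is a sum of three non-negative terms, not all zero. This
handles real and isotropic roots at once and makes the positivity of the weight
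visible. The rest of Section \ref{unit} consists of two known tools, the
stability criterion for unitarization and a dimension count of Schofield
\cite{Sch}. We include their proofs, so that the classification rests only on the
textbook facts recalled in Section \ref{basic}.

In Section \ref{class} we obtain the large families from one explicit subspace and
prove the classification, Theorem \ref{ade}. One correction is necessary. The
statement in \cite{WY} is made for all unbound quivers, but it fails for some
posets which have a \emph{redundant} maximal element, see Remark \ref{corr}. We
prove it as stated for all primitive posets and all posets without such elements.
For the other posets we prove it with these elements deleted, which settles every
unbound quiver.

Section \ref{bound} is not needed for the classification. There we apply the same
lemmas to the gluing construction and the parameter estimate of
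\cite[Sections 2.3 and 4]{WY}.

\section{Preliminaries}

\subsection{Quivers, posets and the Euler form}\label{basic}
Adjoin to $\N$ a greatest element $0$, the \emph{root}, and let $Q(\N)$ be the
Hasse diagram with all arrows directed towards it. Until Section \ref{bound} we
assume that $Q(\N)$ is \emph{unbound}, i.e.\ a tree. Thus each $q\in\N$ is the
tail of exactly one arrow $q\to q^+$. A representation of $Q(\N)$ is \emph{strict}
if all its maps are injective. We identify strict representations with
representations of $\N$. A representation $X$ is \emph{Schurian} if
$\End(X)=\Cn$.

Let $\alpha\cdot\beta$ be the standard scalar product of dimension vectors. The
Euler form is
\begin{equation}\label{euler}
\Sc\alpha\beta=\alpha\cdot\beta-\sum_{q\to q'}\alpha_q\beta_{q'}
=\alpha_0\beta_0-\sum_{q\in\N}\alpha_q(\beta_{q^+}-\beta_q).
\end{equation}
For representations $X,Y$ of dimensions $\alpha,\beta$ consider the map
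\[
d_{X,Y}:C^0=\bigoplus_q\Hom(X_q,Y_q)\longrightarrow
C^1=\bigoplus_{\rho:q\to q'}\Hom(X_q,Y_{q'}),\qquad
f\mapsto(Y_\rho f_q-f_{q'}X_\rho)_\rho.
\]
Its kernel is $\Hom(X,Y)$ and its cokernel is $\Ext(X,Y)$, where $\xi\in C^1$
represents the extension with matrices
$\left(\begin{smallmatrix}Y_\rho&\xi_\rho\\0&X_\rho\end{smallmatrix}\right)$, see
\cite[Section 2]{Rin}. Hence
\begin{equation}\label{homext}
\Sc\alpha\beta=\dim\Hom(X,Y)-\dim\Ext(X,Y).
\end{equation}

For $X$ strict and a subspace $U\subseteq X_0$, let $X\cap U$ be the
subrepresentation $(U;X_q\cap U)$ and let $X/U$ be the quotient by it. Both are
strict. We write $B(X)$ for the finite set of dimension vectors of the $X\cap U$
with $0\neq U\neq X_0$.

We use the following classical facts, see \cite[\S\S4--5]{CB}.
\begin{itemize}
\item A connected graph is Dynkin, or extended Dynkin, or properly contains an
extended Dynkin graph. These cases exclude each other.
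\item For a Dynkin quiver, $\Sc\beta\beta$ is positive definite and every
indecomposable representation is Schurian.
\item For an extended Dynkin quiver, $\Sc\beta\beta\geq0$, with equality exactly
for $\beta\in\Zn\delta$. The vector $\delta$ has positive entries, and $2\delta_q$
is the sum of its entries at the neighbours of $q$. For the stars
$\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$ it increases
strictly along each arm towards the centre.
\end{itemize}

\begin{rem}\label{delete}
For representations with $X_q=0$, and for those with $X_q=X_{q^+}$, we may delete
$q$ from $\N$. This does not change the morphisms, and by \eqref{euler} it does
not change $\Sc\alpha\alpha$. Nor does it affect unitarizability: the coefficient
$\chi_q$ is either irrelevant, or enters only through $\chi_q+\chi_{q^+}$
(through $\chi_0-\chi_q$ if $q^+=0$).
\end{rem}

\subsection{Families of Schurian representations}
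Let $S_\alpha$ be the variety of strict representations on the spaces
$\Cn^{\alpha_q}$. It is open in a vector space of dimension
$\alpha\cdot\alpha-\Sc\alpha\alpha$, and
$G_\alpha=\prod_q\mathrm{Gl}_{\alpha_q}(\Cn)$ acts on it by base change. The
Schurian points form an open subset, being given by a rank condition on
$d_{X,X}$. A \emph{family depending on $m$ parameters} is a holomorphic map from a
non-empty open subset of $\Cn^m$ to $S_\alpha$ with pairwise non-isomorphic
values. We recall the usual slice argument.

\begin{lem}\label{slice}
Every neighbourhood of a Schurian point $X\in S_\alpha$ contains a family of
Schurian representations $X(t)$, depending on $1-\Sc\alpha\alpha$ parameters,
such that $\Hom(X(s),X(t))=0$ for $s\neq t$.
\end{lem}
\begin{proof}
Write $C^0=\Cn\,\mathrm{id}\oplus H$ and $C^1=\im d_{X,X}\oplus\Xi$. The linear
map $(\xi,f)\mapsto\xi+d_{Y,Z}(f)$ on $\Xi\oplus H$ is injective for $Y=Z=X$, and
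hence for $Y,Z$ near $X$. If moreover $Y,Z\in X+\Xi$ and $c\,\mathrm{id}+f$ is a
morphism $Y\to Z$ with $f\in H$, then $c(Z-Y)+d_{Y,Z}(f)=0$. Thus $f=0$, and
$c=0$ unless $Y=Z$. So we may take a neighbourhood of $X$ in
$(X+\Xi)\cap S_\alpha$. Its dimension is $\dim\Ext(X,X)=1-\Sc\alpha\alpha$.
\end{proof}

\section{Unitarization}\label{unit}

\subsection{The stability criterion}
We identify a weight $\chi$ with the linear form
\[
\Theta(\beta)=\chi_0\beta_0-\sum_{q\in\N}\chi_q\beta_q.
\]
A strict representation $X\neq0$ of dimension $\alpha$ is \emph{$\Theta$-stable}
if $\Theta(\alpha)=0$ and $\Theta(\beta)>0$ for all $\beta\in B(X)$. The following
criterion holds for every poset. It is due, in various forms, to King, Totaro,
Klyachko and Hu \cite{Kin,Tot,Kly,Hu}. The proof below is the standard one: the
minimization argument of Kempf and Ness \cite{KN} for the first part, and the
trace argument found in \cite{GY} for the second.

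\begin{thm}\label{crit}
\begin{enumerate}
\item Let $X$ be $\Theta$-stable, with $\chi_q\geq0$ for all $q\in\N$. Then $X$ is
Schurian and can be unitarized with $\chi$.
\item If $X$ is indecomposable and can be unitarized with a positive weight
$\chi$, then $X$ is $\Theta$-stable. In particular, no element of $B(X)$ is
proportional to $\underline{\dim}\,X$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\Theta(U)$ for the value of $\Theta$ on the dimension vector of $X\cap U$.

(1) The kernel $K$ and the image $I$ of an endomorphism satisfy
$\dim X_q\leq\dim(X_q\cap K)+\dim(X_q\cap I)$, so $\Theta(K)+\Theta(I)\leq0$.
Hence every endomorphism is zero or invertible, and $X$ is Schurian.

Fix an inner product. For a Hermitian operator $A$, let $g_q(A)$ be the Gram
determinant, with respect to $(e^A\,\cdot\,,\cdot)$, of an orthonormal basis of
$X_q$. Put $F(A)=\sum_q\chi_q\log g_q(A)-\chi_0\tr A$. Then $F(0)=0$ and
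$F(A+c\mathbb I)=F(A)$. Let $A\neq0$ be traceless, with eigenvalues
$a_1\leq\dots\leq a_n$, and let $U_k$ be spanned by the first $k$ vectors of a
corresponding orthonormal eigenbasis. By the Cauchy--Binet formula,
\[
g_q(tA)=\sum_J|p_J|^2\exp\Big(t\sum_{k\in J}a_k\Big),
\]
where the $p_J$ are the Pl\"ucker coordinates of $X_q$ in this basis. So $F(tA)$
is convex in $t$. We have $p_J\neq0$ for
$J=\{k\mid X_q\cap U_k\neq X_q\cap U_{k-1}\}$. Keeping only this term and summing
by parts, we get
\[
F(tA)\geq\mathrm{const}+t\sum_{k<n}(a_{k+1}-a_k)\Theta(U_k)
\longrightarrow\infty\qquad(t\to\infty).
\]
Thus the open sets $\{A\mid F(tA)>0\}$ increase with $t>0$ and cover the unit
sphere of traceless Hermitian operators. By compactness one of them contains the
sphere, and so $F$ attains a minimum. As a function of the inner product
$(e^A\,\cdot\,,\cdot)$, $F$ depends on the initial choice only through an additive
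constant. We may therefore assume that the minimum is at $0$. Differentiating
gives $\tr\big(A(\sum_q\chi_qP_q-\chi_0\mathbb I)\big)=0$ for all Hermitian $A$, as
required.

(2) Let $P$ be the orthogonal projection onto $U$. Computing in an orthonormal
basis of $X_q$ which extends one of $X_q\cap U$, we find
$\tr(PP_q)\geq\dim(X_q\cap U)$, with equality if and only if
$X_q=(X_q\cap U)\oplus(X_q\cap U^\perp)$. Since
$\sum_q\chi_q\tr(PP_q)=\chi_0\dim U$, we get $\Theta(U)\geq0$, with equality if
and only if $X=(X\cap U)\oplus(X\cap U^\perp)$.
\end{proof}

\subsection{Unitarization of Schurian representations}

\begin{lem}\label{schur}
Let $X$ be strict and Schurian of dimension $\alpha$, and let
$\beta,\beta'\in B(X)$. Then
\[
\Sc{\alpha-\beta'}{\alpha}\leq0,\qquad
\Sc{\alpha-\beta'}{\beta}\leq0,\qquad
\Sc{\alpha-\beta}{\beta}<0.
\]
\end{lem}
\begin{proof}
Let $\beta,\beta'$ come from subspaces $U,U'$. A morphism from $X/U'$ to $X$ or to
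$X\cap U$ gives an endomorphism of $X$ which kills $U'$, so it is zero. Moreover
$\Ext(X/U,X\cap U)\neq0$, because $X$ is indecomposable. Now apply
\eqref{homext}.
\end{proof}

\begin{thm}\label{key}
Every strict Schurian representation $X$ whose dimension vector satisfies
$\Sc\alpha\alpha\geq0$ is unitarizable.
\end{thm}
\begin{proof}
By Remark \ref{delete} we may assume that $\alpha_q<\alpha_{q^+}$ for all
$q\in\N$. Let $\gamma$ be the sum of the vectors $\alpha-\beta'$ over those
$\beta'\in B(X)$ for which $\Sc{\alpha-\beta'}{\alpha}=0$. For $\varepsilon>0$ put
\[
\Theta(\beta)=\Big(1-\frac{\beta_0}{\alpha_0}\Big)\Sc\alpha\alpha
-\Sc{\alpha-\beta}{\alpha}-\varepsilon\Sc\gamma\beta.
\]
The constant terms cancel, so $\Theta$ is linear. Since $\Sc\gamma\alpha=0$, we
have $\Theta(\alpha)=0$.

Let $\beta\in B(X)$. By the hypothesis and Lemma \ref{schur}, all three terms of
$\Theta(\beta)$ are non-negative. If the second one vanishes, then $\alpha-\beta$
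is one of the summands of $\gamma$, so the third is at least
$-\varepsilon\Sc{\alpha-\beta}{\beta}>0$. Hence $X$ is $\Theta$-stable.

By \eqref{euler} we have $\chi_q=\alpha_{q^+}-\alpha_q+O(\varepsilon)$ for
$q\in\N$. This is positive for small $\varepsilon$, and Theorem \ref{crit}
applies.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item Take four lines in $\Cn^2$ of which only the first two coincide. Then
$\gamma=(1;0,0,1,1)$, and the weight is
$(2+\varepsilon;1,1,1+\varepsilon,1+\varepsilon)$. For $\varepsilon=0$ this
representation is not stable.
\item The stability argument works for any quiver without oriented cycles. One
admits all proper non-zero subrepresentations in $B(X)$ and replaces
$\beta_0/\alpha_0$ by the ratio of the total dimensions. In particular, this
reproves the result of \cite{HP} that every Schurian representation of a tame
quiver is stable for some linear form.
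\end{itemize}
\end{rem}

\subsection{Stability of general representations}
The next two statements, and the idea of their proofs, are Schofield's
\cite[Sections 3 and 6]{Sch}.

\begin{lem}\label{general}
For all $X$ in a dense open subset of $S_\alpha$ we have
$\Sc{\beta}{\alpha-\beta}\geq0$ for every $\beta\in B(X)$.
\end{lem}
\begin{proof}
Fix $\beta$ and put $\eta=\alpha-\beta$. Every $X$ with $\beta\in B(X)$ lies in
$G_\alpha T$, where $T$ is the set of representations
$\left(\begin{smallmatrix}Y&\xi\\0&Z\end{smallmatrix}\right)$ with $Y\in S_\beta$
and $Z\in S_\eta$. For given $Y$ and $Z$, the block $\xi$ ranges over a vector
space of dimension $\eta\cdot\beta-\Sc\eta\beta$. Hence
$\dim T\leq\dim S_\alpha-\beta\cdot\eta+\Sc\beta\eta$. The block triangular
subgroup of $G_\alpha$ preserves $T$ and has codimension $\beta\cdot\eta$, so
$\dim G_\alpha T\leq\dim S_\alpha+\Sc\beta\eta$. Now remove the closures of the
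finitely many sets $G_\alpha T$ with $\Sc\beta\eta<0$.
\end{proof}

\begin{cor}\label{canon}
Every Schurian representation in this open subset is stable for the form
$\Theta_\alpha(\beta)=\Sc\beta\alpha-\Sc\alpha\beta$.
\end{cor}
\begin{proof}
For $\beta\in B(X)$, Lemmas \ref{schur} and \ref{general} give
$\Theta_\alpha(\beta)=\Sc{\beta}{\alpha-\beta}-\Sc{\alpha-\beta}{\beta}>0$.
\end{proof}

\section{Unitarizable and non-unitarizable representations}\label{class}

\subsection{Examples built from extended Dynkin stars}
Let $\Delta$ be one of
$\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$, with the root at
its centre. Two ideas in this subsection come from \cite{WY}: to prevent
unitarization by a subrepresentation of proportional dimension vector, and to use
vectors of the form $2\delta+e_v$, where $e_v$ is the unit vector at an additional
vertex.

\begin{prop}\label{tame}
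The quiver $\Delta$ has a strict Schurian representation of dimension $\delta$,
and a strict indecomposable representation which is not unitarizable.
\end{prop}
\begin{proof}
Choose $X\in S_\delta$ as in Lemma \ref{general}. For $\beta\in B(X)$ we have
$\Sc\beta\delta\geq\Sc\beta\beta>0$, because $0<\beta_0<\delta_0$. So $X$ is
stable for $\Sc{-}{\delta}$. This form has $\chi_q=\delta_{q^+}-\delta_q>0$, and
therefore $X$ is Schurian by Theorem \ref{crit}.

By \eqref{homext} there is a non-split sequence
$0\to X\xrightarrow{\iota}E\xrightarrow{\pi}X\to0$, and $E$ is strict. Let
$f\in\End(E)$. The scalar $\pi f\iota$ is zero, since otherwise the sequence would
split. So $f$ acts by scalars $\lambda$ on the subrepresentation and $\mu$ on the
quotient. These are equal, since otherwise $(f-\mu)/(\lambda-\mu)$ would split the
sequence. Thus $f$ has only one eigenvalue, and $E$ is indecomposable. As
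$\delta\in B(E)$, it is not unitarizable by Theorem \ref{crit}.
\end{proof}

\begin{prop}\label{wild}
Add to $\Delta$ a vertex $v$ and an arrow $v\to u$, where $u$ is any vertex of
$\Delta$. Put $\alpha=2\delta+e_v$ and let $k\geq2$. Then $S_{k\alpha}$ contains
\begin{enumerate}
\item a family of non-unitarizable Schurian representations depending on $2k$
parameters;
\item a family of Schurian representations, depending on at least $k^2+1$
parameters, which can be unitarized with a positive weight independent of $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{tame} and Lemma \ref{slice}, $S_\delta$ contains a
one-parameter family of Schurian representations $X(t)$ without non-zero morphisms
between different members. Let $t_1,\dots,t_{2k}$ range over disjoint discs, and
put $W=X(t_1)\oplus\dots\oplus X(t_{2k})$ on $\Delta$. Let $x_i$ be the first
basis vector of $X(t_i)_u$, and let $W_v\subseteq W_u$ have the basis
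\[
y_1=x_1+x_2,\qquad y_j=x_1+x_{2j-1}+x_{2j}\quad(2\leq j\leq k).
\]
Different parameters give representations which are non-isomorphic already on
$\Delta$.

An endomorphism $f$ of $W$ acts on each $X(t_i)$ by a scalar $\lambda_i$. For
every $j$, the vector $x_{2j}$ occurs only in $y_j$. Hence $f(y_j)\in W_v$ is a
multiple of $y_j$, which gives $\lambda_1=\lambda_{2j-1}=\lambda_{2j}$. So $W$ is
Schurian. The subspace $X(t_1)_0\oplus X(t_2)_0$ meets $W_v$ in $\Cn y_1$. Thus
$\alpha\in B(W)$, and $W$ is not unitarizable by Theorem \ref{crit}.

(2) By (1) and Corollary \ref{canon}, a non-empty open subset of $S_{k\alpha}$
consists of Schurian representations which are stable for
$\Theta_{k\alpha}=k\Theta_\alpha$. Since $\Sc\alpha\alpha=1-2\delta_u\leq-1$,
Lemma \ref{slice} gives a family in this subset with at least $k^2+1$ parameters.
The weight of $\Theta_\alpha$ is $\chi_q=\alpha_{q^+}-\sum_{p^+=q}\alpha_p$. Hence
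$\chi_v=2\delta_u>0$, and $\chi_q\geq4(\delta_{q^+}-\delta_q)-1>0$ for the
vertices $q\neq0$ of $\Delta$. Now apply Theorem \ref{crit}.
\end{proof}

\subsection{The ADE classification}
Call a maximal element $e\in\N$ \emph{redundant} if the elements
$q\not\preceq e$ form a chain, possibly empty.

\begin{lem}\label{red}
If $e$ is redundant and $X$ is a strict indecomposable representation with
$\dim X_0>1$, then $X_e=X_0$.
\end{lem}
\begin{proof}
Any two flags have a common adapted basis. Choose a basis of $X_0$ adapted to
$X_e$ and to the chain $(X_q)_{q\not\preceq e}$. A basis vector outside $X_e$
would span a direct summand of $X$, with complement spanned by the other basis
vectors.
\end{proof}

Let $\N_{\mathrm{red}}$ be obtained from $\N$ by deleting redundant elements, one
at a time, until none is left.

\begin{thm}\label{ade}
Let $Q(\N)$ be unbound and put $Q=Q(\N_{\mathrm{red}})$.
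\begin{enumerate}
\item All strict indecomposable representations of $Q(\N)$ are unitarizable if
and only if $Q$ is Dynkin.
\item All strict Schurian representations of $Q(\N)$ are unitarizable if and only
if $Q$ is Dynkin or extended Dynkin.
\item The quiver $Q(\N)$ has families of unitarizable and of non-unitarizable
strict Schurian representations depending on arbitrarily many parameters if and
only if $Q$ properly contains an extended Dynkin quiver.
\end{enumerate}
\end{thm}
\begin{proof}
Representations with $\dim X_0=1$ are unitarizable and finite in number. So, by
Lemma \ref{red} and Remark \ref{delete}, we may assume that
$\N=\N_{\mathrm{red}}$.

If $Q$ is Dynkin or extended Dynkin, all strict Schurian representations are
unitarizable by Theorem \ref{key}. In the Dynkin case these are all the strict
indecomposables. This proves ``if'' in (1) and (2), and ``only if'' in (3).

Now let $Q$ not be Dynkin. We find an extended Dynkin subquiver $\Delta$ which
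contains the root. If no vertex other than the root has three or more neighbours,
any extended Dynkin subquiver will do, and it is a star centred at the root.
Otherwise some $b\in\N$ has two lower covers $a_1,a_2$. Let $e\succeq b$ be
maximal in $\N$. As $e$ is not redundant, there are two incomparable elements
which are not $\preceq e$. Their paths to the root first meet at a vertex $b'$,
possibly the root, which they enter from two vertices $a_3,a_4$. The path joining
$b$ and $b'$ contains the root, and together with $a_1,\dots,a_4$ it forms a
subquiver $\Delta$ of type $\widetilde D_n$.

If $Q\neq\Delta$, choose also a vertex $v\notin\Delta$ with $v^+\in\Delta$.
Consider the representations which vanish outside $\Delta$, respectively
$\Delta\cup\{v\}$, and which in the $\widetilde D_n$ case satisfy $X_q=X_0$ along
the path from $b$ to $b'$. The deletions of Remark \ref{delete} turn
$\widetilde D_n$ into $\widetilde D_4$ centred at the root. So in both cases these
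are the strict representations of the quivers in Propositions \ref{tame} and
\ref{wild}. The first proposition gives ``only if'' in (1). The second gives
``only if'' in (2) and ``if'' in (3).
\end{proof}

\begin{rem}\label{corr}
In \cite{WY} the theorem is stated with $Q(\N)$ in place of $Q$.
\begin{itemize}
\item The two statements agree if $\N$ has no redundant element. They also agree
if $\N$ is primitive, i.e.\ a disjoint union of chains. Indeed, with three or more
chains no element is redundant, and with fewer both quivers are of type $A$.
\item By Theorem \ref{key}, ``if'' in (1) and (2) and ``only if'' in (3) always
hold with $Q(\N)$ in place of $Q$.
\item The other three implications need the reduction. Let $\N$ consist of $n$
incomparable elements and one element above them all. Then $Q(\N)$ is a star with
$n+1$ edges, while $Q$ is a star with $n$ edges if $n\geq3$. For $n=3$, the graph
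of $Q(\N)$ is $\widetilde D_4$, yet all strict indecomposables are unitarizable.
For $n=4$, it properly contains $\widetilde D_4$, yet all strict Schurian
representations are unitarizable.
\end{itemize}
\end{rem}

\section{Bound quivers and families of fixed weight}\label{bound}

Consider the setting of \cite[Section 2.3]{WY}. Thus $\N=\N'\cup\{v\}$, where
$Q(\N')$ is unbound and $v$ is minimal with upper covers $l_1,\dots,l_r$,
$r\geq2$. Any two of the paths from the $l_i$ to the root first meet at one and
the same vertex $w$. The relations of $Q(\N)$ say that the $r$ paths from $v$ to
$w$ agree. Now $S_\alpha$ denotes the variety of strict representations which
satisfy these relations, and we put
\[
\Sc\alpha\beta=\alpha\cdot\beta-\sum_{q\to q'}\alpha_q\beta_{q'}
+(r-1)\alpha_v\beta_w,\qquad
\Theta_\alpha=\Sc{-}{\alpha}-\Sc{\alpha}{-}.
\]

\begin{thm}\label{glue}
Lemmas \ref{slice}, \ref{schur}, \ref{general} and Corollary \ref{canon} hold for
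$\N$. In particular, suppose that the weight $\chi$ of $\Theta_\alpha$ has
$\chi_q\geq0$ for all $q\in\N$. Then every Schurian representation in a dense open
subset of $S_\alpha$ is stable and can be unitarized with $\chi$.
\end{thm}
\begin{proof}
Let $X\in S_\alpha$, $Y\in S_\beta$ and $\xi\in C^1$. Let
$\pi_i(\xi):X_v\to Y_w$ be the upper right block of the product of the matrices
$\left(\begin{smallmatrix}Y_\rho&\xi_\rho\\0&X_\rho\end{smallmatrix}\right)$ along
the $i$-th path. The extension satisfies the relations if and only if $\xi$ lies
in the kernel $Z^1$ of the linear map
\[
(\pi_i-\pi_1)_{i\geq2}:C^1\longrightarrow\Hom(X_v,Y_w)^{r-1}.
\]
This map is surjective. Indeed, the last arrow $\rho$ of the $i$-th path lies on
no other path, and for $\xi$ supported on $\rho$ the block $\pi_i(\xi)$ is
$\xi_\rho$ preceded by a fixed injection. Hence
$\dim Z^1=\alpha\cdot\beta-\Sc\alpha\beta$. Since $\Ext(X,Y)=Z^1/\im d_{X,Y}$,
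formula \eqref{homext} remains true.

For $Y=X$ the same map is the differential of the equations defining $S_\alpha$.
So $S_\alpha$ is smooth of pure dimension $\alpha\cdot\alpha-\Sc\alpha\alpha$,
with tangent space $Z^1$. The proofs of Lemmas \ref{schur}, \ref{general} and
Corollary \ref{canon} use only \eqref{homext} and these two dimensions. In Lemma
\ref{slice}, the space $X+\Xi$ meets $S_\alpha$ transversally at $X$, because
$\im d_{X,X}\subseteq Z^1$. Near $X$ the intersection is therefore again a
manifold of dimension $\dim\Ext(X,X)$. The last assertion follows from Theorem
\ref{crit}.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item The stable extensions of \cite[Section 2.3]{WY} are encoded by stable
representations of an auxiliary quiver, with the same endomorphisms. They are
therefore Schurian, and Theorem \ref{glue} gives the unitarization of general such
extensions with the weight found there. Polystability of the restriction to $\N'$
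is not needed.
\item The extension does have to be general. Let $\N'$ consist of five
incomparable elements, represented in $\Cn^2$ by three distinct lines and two
copies of $\Cn^2$. Let $v$ lie below the last two, with $\alpha_v=1$. Then
$\Theta_\alpha(\beta)=6\beta_0-2(\beta_1+\beta_2+\beta_3+\beta_v)-\beta_4-\beta_5$.
Every line $X_v$ gives a stable extension, but for $X_v=X_1$ the form vanishes on
$X\cap X_1$.
\end{itemize}
\end{rem}

By Nazarova's theorem \cite[Theorem 15.3]{Sim}, a poset is wild if and only if it
has a full subposet $\M$ among $(1,1,1,1,1)$, $(1,1,1,2)$, $(2,2,3)$, $(1,3,4)$,
$(1,2,6)$ and $(N,5)$. The first five are disjoint unions of chains of the given
lengths. The last arises from $(2,1,5)$ by adding a minimal element $v$ covered by
the tops of the first two chains.

\begin{cor}[{\cite[Section 4]{WY}}]
For every wild poset $\N$ there is one positive weight with which families of
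Schurian representations depending on arbitrarily many parameters can be
unitarized.
\end{cor}
\begin{proof}
For the first five posets $\M$ this is Proposition \ref{wild}. For $(N,5)$ repeat
its proof with $\Delta=\widetilde E_8$, using Theorem \ref{glue}. The two
subspaces of $X(t_i)_0=\Cn^6$ above $v$ have dimensions $4$ and $3$, so we can
choose $x_i\neq0$ in their intersection. This gives a Schurian representation $W$
of dimension $k\alpha$, which is all that the proof of part (2) needs from
part (1). Here
\[
\alpha=(12;4,8;1,6;2,4,6,8,10),\qquad\Sc\alpha\alpha=-1,\qquad
\chi=(23;8,7;2,11;4,4,4,4,4).
\]

It remains to pass from $\M$ to $\N$. Each $\M$ becomes a lattice when a least and
a greatest element are adjoined; assign to these the zero subspace and the whole
space. For $p\in\N$ let $\bar p$ be the join of $\{q\in\M\mid q\preceq p\}$, and
put $X_p=X_{\bar p}$. This extends representations from $\M$ to $\N$ without
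changing the morphisms. Divide each $\chi_q$, $q\in\M$, equally among the $p$ with
$\bar p=q$. Give the remaining $p$ the weight $1$, and increase $\chi_0$ by the
number of those for which $\bar p$ is the greatest element.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CK} C.~Chindris, D.~Kline, \emph{On locally semi-simple representations
of quivers}, arXiv:1507.05689.
\bibitem{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers},
Oxford, 1992.
\bibitem{FI} V.~Futorny, K.~Iusenko, \emph{Stable representations of posets},
arXiv:1707.00396.
\bibitem{GY} R.~Grushevoi, K.~Yusenko, \emph{Unitarization of linear
representations of non-primitive posets}, arXiv:0911.4237.
\bibitem{HP} L.~Hille, J.~A.~de la Pe\~na, \emph{Stable representations of
quivers}, J. Pure Appl. Algebra \textbf{172} (2002), 205--224.
\bibitem{Hu} Y.~Hu, \emph{Stable configurations of linear subspaces and quotient
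coherent sheaves}, Q. J. Pure Appl. Math. \textbf{1} (2005), 127--164.
\bibitem{KN} G.~Kempf, L.~Ness, \emph{The length of vectors in representation
spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.
\bibitem{Kin} A.~D.~King, \emph{Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.
\bibitem{Kly} A.~Klyachko, \emph{Stable bundles, representation theory and
Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.
\bibitem{Rin} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.
\bibitem{SY} Yu.~S.~Samoilenko, D.~Y.~Yakymenko, \emph{$n$-Subspaces in linear and
unitary spaces}, arXiv:0807.2206.
\bibitem{Sch} A.~Schofield, \emph{General representations of quivers}, Proc.
London Math. Soc. \textbf{65} (1992), 46--64.
\bibitem{Sim} D.~Simson, \emph{Linear representations of partially ordered sets
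and vector space categories}, Gordon and Breach, 1992.
\bibitem{Tot} B.~Totaro, \emph{Tensor products of semistables are semistable}, in:
Geometry and analysis on complex manifolds, World Scientific, 1994, 242--250.
\bibitem{WY} T.~Weist, K.~Yusenko, \emph{Unitarizable representations of quivers},
Algebr. Represent. Theory \textbf{16} (2013), arXiv:1012.5777.
\end{thebibliography}

\end{document}
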